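\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\jdim}{jdim}
\DeclareMathOperator{\Crit}{Crit}
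\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Spaces}{\mathsf{Spaces}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\dn}{\mathbin{\downarrow}}

\title{Poset functor cocalculus beyond join-factorization lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hem proved that a codegree $n$ functor on a join-factorization lattice agrees with its codegree $n$ approximation. We determine exactly which distributive lattices have this property. For functors to ordinary categories, spaces or connective chain complexes, the condition is that every element has finite join-dimension. For functors to arbitrary model categories, one needs in addition that only finitely many of certain intervals are noncontractible. We show that the set of positive degrees in which this holds can be prescribed arbitrarily. We then treat universal codegree $n$ approximations on arbitrary lattices, determine when their telescope converges, and give a formula for them when the lattice is distributive and the target is stable.
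\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

\subsubsection{Poset cocalculus}

Poset cocalculus was introduced by Hem \cite{Hem} to study approximations of multipersistence modules and of filtrations. A functor $F$ on a lattice $P$ is called \emph{codegree $n$} if the image of every strongly bicartesian $(n+1)$--cube is homotopy cocartesian. When $P$ is distributive, the \emph{join-dimension} $\jdim(v)$ is the least number of join-irreducible elements with join $v$, and $P_{\le n}$ is the subposet where $\jdim \le n$. Hem's approximation is
\[
T_nF(v)=\hocolim_{w\in P_{\le n},\ w\le v}F(w),
\]
and it comes with a map $\varepsilon_n\colon T_nF\to F$.

Two theorems support this definition. The functor $T_nF$ is always codegree $n$ \cite[Theorem A]{Hem}, and $\varepsilon_n$ is a weak equivalence for codegree $n$ functors $F$, provided that $P$ is a \emph{join-factorization lattice} \cite[Theorem B]{Hem}. The proviso means that $P$ has a least element and admits a map, preserving order and join-dimension, to a distributive lattice with the descending chain condition. Together, the two theorems make $T_nF$ the universal codegree $n$ approximation of $F$.

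The proviso excludes natural examples, among them $\R^2$ and the lattice of monomial ideals in two variables. It is still the hypothesis under which the theorem is stated in the sequels \cite{Hem2,Hem3}. Hem gives examples showing that it cannot just be deleted, but all of them contain elements of infinite join-dimension.

\subsubsection{Related work}

Codegree $1$ functors are essentially cosheaves for finite covers, and the question is whether they can be recovered from the basis of join-irreducibles. Hypersheaves can be recovered from a basis, by Aoki \cite[Appendix A]{Aoki} and Dyckerhoff--Heine--Schneider \cite{DHS}; see also Arakawa \cite{Ara} for Weiss cosheaves. Our Theorem~\ref{thmB} is in the spirit of these results. Sheaves cannot always be so recovered, as shown by Dugger--Hollander--Isaksen \cite[Appendix A]{DHI} and Aoki \cite[Example A.13]{Aoki}. The lattices of Section~\ref{sec:stacks} generalize their example. We know of no earlier necessary and sufficient condition.

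We borrow several ideas. Discarding the elements of a poset whose upper interval is contractible goes back to Bouc \cite{Bouc}. For the analogue for ordinary colimits, see Br\"ustle--Desrochers--Leblanc \cite{BDL} and the work of Dey and Lesnick discussed there. The iteration in Lemma~\ref{lem:mfinal} is a variant of Plotkin's closure under minimal upper bounds \cite{Plo}. Approximating a distributive lattice by finite sublattices is a standard tool for sheaves on coherent spaces \cite{Aoki,Leh}.

\subsection{Main contributions}

Let $P$ be a distributive lattice. We say that $P$ is \emph{$n$--determined for} a target $\C$ if $\varepsilon_n$ is an equivalence for every codegree $n$ functor $P\to\C$. This is equivalent to asking that $T_nF\to F$ be universal for all $F$ (Lemma~\ref{lem:universal}). We call $P$ \emph{finitely decomposable} if all of its elements have finite join-dimension.

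For $v\in P$, let $\Crit_n(v)$ be the set of those $w\in P_{\le n}$ with $w\le v$ for which the poset
\begin{equation}\label{eq:interval}
\{u\in P_{\le n} : w<u\le v\}
\end{equation}
is not contractible. For a ring $R$, define $\Crit_n(v;R)$ in the same way, with ``$R$--acyclic'' in place of ``contractible''. Our main result is the following.

\begin{thmx}\label{thmA}
Let $P$ be a distributive lattice and $n\ge1$. The following are equivalent.
\begin{enumerate}
\item $P$ is $n$--determined for every cocomplete $\infty$--category, and hence for every good model category.
\item $P$ is $n$--determined for $\Ch_\Z$.
\item $P$ is finitely decomposable, and $\Crit_n(v)$ is finite for every $v\in P$.
\end{enumerate}
Moreover, for a nonzero ring $R$, the lattice $P$ is $n$--determined for $\Ch_R$ if and only if it is finitely decomposable and every $\Crit_n(v;R)$ is finite.
\end{thmx}

For the targets most used in topological data analysis, the second half of (iii) is unnecessary.

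\begin{thmx}\label{thmB}
Let $P$ be a distributive lattice and $n\ge 1$. Let $\C$ be a cocomplete ordinary category with a noninitial object, or spaces, or nonnegatively graded chain complexes over a nonzero ring. Then $P$ is $n$--determined for $\C$ if and only if it is finitely decomposable.
\end{thmx}

One might hope that Theorem~\ref{thmB} extends to unbounded complexes, or at least that the conditions for different $n$ are related. Neither is the case.

\begin{thmx}\label{thmC}
For every set $S$ of positive integers, there is a countable, finitely decomposable distributive lattice $P$ with a least element such that the following holds. If $n\in S$, then $P$ is $n$--determined for every target. If $n\ge 1$ and $n\notin S$, then $P$ is not $n$--determined for $\Ch_\Fb$, for any field $\Fb$.
\end{thmx}

When $T_n$ is not universal, we replace it. Call an element $b$ of a lattice \emph{$n$--prime} if, for every strongly bicartesian $(n+1)$--cube $\X$ with $b\le\X([n])$, we have $b\le \X([n]\setminus\{i\})$ for some $i$.

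\begin{thmx}\label{thmD}
Let $P$ be any lattice, $\C$ a presentable $\infty$--category and $n\ge0$.
\begin{enumerate}
\item Every $F\colon P\to\C$ has a universal codegree $n$ approximation $U_nF\to F$.
\item If $v$ is $n$--prime, then $U_mF(v)\to F(v)$ is an equivalence for all $m\ge n$. If $v$ is not $n$--prime for any $n$, then $\hocolim_m U_mF(v)\to F(v)$ fails to be an equivalence for some $F\colon P\to\Ch_\Z$.
\item If $P$ is distributive and $\C$ is stable, then
\[
U_nF(v)\simeq\holim_{L}\ T_n(F|_L)(v),
\]
where $L$ ranges over the finite sublattices containing $v$, and $T_n(F|_L)$ is formed using the join-dimension of $L$.
\end{enumerate}
\end{thmx}

Part (i) is a formal consequence of the adjoint functor theorem. It does not extend to all good model categories, as we show in Example~\ref{ex:large}. We do not have a general formula for $U_n$ when $P$ is not distributive or $\C$ is not stable.

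\subsection{Organization}

Section 2 collects the facts about homotopy colimits that we need. Section 3 studies the sets $\Crit_n(v)$, and Section 4 proves Theorems~\ref{thmA} and~\ref{thmB}. Section 5 contains examples and the proof of Theorem~\ref{thmC}. Theorem~\ref{thmD} is proved in Section 6, and Section 7 treats the dual calculus.

\subsection{Notation}

We write $[n]=\{0,\dots,n\}$. An $(n+1)$--cube in a lattice is an order-preserving map $\X$ from the power set of $[n]$. It is \emph{strongly bicartesian} if in each $2$--face the bottom is the meet, and the top is the join, of the other two vertices. In that case the elements $x^i=\X([n]\setminus\{i\})$ have pairwise joins $\X([n])$, and $\X(S)=\bigwedge_{i\notin S}x^i$ for $S\ne[n]$. In a distributive lattice, every family $x^0,\dots,x^n\le v$ with pairwise joins $v$ comes from such a cube \cite[Lemmas 3.6 and 3.7]{Hem}.

As in \cite{Hem}, a least element counts as join-irreducible and has join-dimension $0$. Thus, for $n\ge1$, the poset $P_{\le n}$ consists of the joins of between $1$ and $n$ join-irreducibles. In a distributive lattice, a join-irreducible $p$ is \emph{join-prime}: if $p\le x\vee y$, then $p\le x$ or $p\le y$. For a subposet $A$ of $P$ and $w\in P$, we put
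\[
w\dn A=\{a\in A: a\ge w\},\qquad A\dn w=\{a\in A:a\le w\}.
\]
Topological terms applied to a poset refer to its nerve. The empty poset is neither contractible nor acyclic. We write $\Ch_R$ for unbounded chain complexes.

\section{Preliminaries on homotopy colimits}

\subsection{Model categories}

A model category is \emph{good} if its categories of poset-shaped diagrams have projective model structures \cite{Hem}. Every model category has an underlying complete and cocomplete $\infty$--category. Its diagrams and colimits correspond to strict diagrams up to weak equivalence and to homotopy colimits \cite[Chapter 7]{Cis}. For a combinatorial model category, such as $\Ch_R$, the underlying $\infty$--category is presentable \cite[\S1.3.4]{HA}.

We therefore work in a cocomplete $\infty$--category $\C$, and from now on all limits, colimits and Kan extensions are meant in the homotopical sense. Ordinary cocomplete categories are a special case.

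\subsection{Kan extensions}

For a space $K$ and $X\in\C$, let $K\otimes X$ be the colimit of the constant diagram on $K$ with value $X$. We call $K$ \emph{$\C$--acyclic} if $K\otimes X\to X$ is an equivalence for all $X$. Contractible spaces are always $\C$--acyclic, and $R$--acyclic spaces are $\Ch_R$--acyclic.

Let $U$ be an up-set in a poset $B$. The left Kan extension to $B$ of the constant functor on $U$ with value $X$ equals $X$ on $U$ and is initial elsewhere. Its colimit is $U\otimes X$. For $U=b\dn B$, we denote this functor by $b_!X$. It satisfies $\Map(b_!X,F)\simeq\Map(X,F(b))$.

The functors $b_!X$ generate $\Fun(B,\C)$ under colimits. Indeed, the restriction $\Fun(B,\C)\to\prod_{b\in B}\C$ is conservative, preserves colimits, and has the left adjoint $(X_b)\mapsto\coprod_b b_!X_b$. It is therefore monadic, so every functor is a geometric realization of such coproducts \cite[\S4.7.3]{HA}.

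\begin{lemma}\label{lem:kan}
Let $B$ be a subposet of a poset $P$, and let $G\colon P\to\C$ be a left Kan extension from $B$. Let $v\in P$ and $A\subseteq P\dn v$. If $b\dn A$ is $\C$--acyclic for all $b\in B\dn v$, then $\colim_A G\to G(v)$ is an equivalence.
\end{lemma}

\begin{proof}
Both sides preserve colimits as functors of $G|_B$, so we may assume that $G=b_!X$ with $b\in B$. If $b\not\le v$, both sides are initial. Otherwise the map is $(b\dn A)\otimes X\to X$.
\end{proof}

\subsection{Connectivity}\label{sec:conn}

For $m\ge-1$, we use connectivity in two senses. In the \emph{homotopical} sense, a space is $m$--connected if it is nonempty and its homotopy groups vanish in degrees $\le m$. A map is $(m+1)$--connected if all its homotopy fibers are $m$--connected. In the \emph{homological} sense, a space is $m$--connected if $\widetilde H_i(-;R)=0$ for $-1\le i\le m$. A map is $(m+1)$--connected if its relative homology vanishes in degrees $\le m+1$.

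The first sense implies the second. In either sense, the source of an $(m+1)$--connected map is $m$--connected if and only if the target is. We need the following form of Quillen's fiber lemma; compare \cite{Bjo}.

\begin{lemma}\label{lem:fiber}
Let $Y\subseteq X$ be posets. If $x\dn Y$ is $m$--connected for all $x\in X$, then the inclusion is $(m+1)$--connected. This holds in both senses.
\end{lemma}

\begin{proof}
The inclusion is equivalent to the colimit over $x\in X^{\op}$ of the maps $x\dn Y\to *$. These maps are $(m+1)$--connected, and colimits preserve this property.
\end{proof}

\subsection{Codegree $n$ functors}

Codegree $n$ functors are closed under colimits and retracts. If $\C$ is stable, they are also closed under limits. A cube with two opposite cocartesian faces is cocartesian, so codegree $n$ implies codegree $n+1$. The next two lemmas adapt arguments of \cite{Hem} to our setting.

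\begin{lemma}\label{lem:prime}
Let $P$ be a lattice.
\begin{enumerate}
\item If $b$ is $n$--prime, then $b_!X$ is codegree $n$ for all $X$. Conversely, if $b_!\Z\colon P\to\Ch_\Z$ is codegree $n$, then $b$ is $n$--prime.
\item If $P$ is distributive, every left Kan extension from a subposet of $P_{\le n}$ is codegree $n$. In particular, $T_nF$ is codegree $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\X$ be a strongly bicartesian $(n+1)$--cube. If $b\not\le\X([n])$, then $b_!X$ is initial at every vertex. Otherwise, since $\X$ preserves meets, there is a set $S_0$ such that $b\le\X(S)$ exactly when $S\supseteq S_0$. The colimit over the punctured cube is then $\{S:S_0\subseteq S\subsetneq[n]\}\otimes X$. This poset is contractible if $b$ lies below some $x^i$, and is empty if not.

(ii) It suffices to show that each $b\in P_{\le n}$ is $n$--prime. For $n=0$ this is clear. For $n\geq1$, a join-prime element below $\X([n])$ lies below all but at most one of $x^0,\dots,x^n$. Hence any $n$ such elements lie below a common $x^i$.
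\end{proof}

\begin{lemma}\label{lem:finite}
A finite distributive lattice is $n$--determined for every $\C$ and every $n\ge0$.
\end{lemma}

\begin{proof}
Let $F$ be codegree $n$. We show by induction on $v$ that $\varepsilon_n$ is an equivalence at $v$. This is clear if $m=\jdim(v)\le n$. Otherwise, write $v=p_0\vee\dots\vee p_{m-1}$ with the $p_i$ join-irreducible. The elements $\bigvee_{j\ne i}p_j$ define a strongly bicartesian $m$--cube with top $v$, all of whose other vertices are smaller than $v$. Both $F$ and $T_nF$ send it to a cocartesian cube, so the claim at $v$ follows from the claim at the other vertices.
\end{proof}

A map $H\to F$ is a \emph{universal codegree $n$ approximation} if $H$ is codegree $n$ and $\Map(G,H)\to\Map(G,F)$ is an equivalence for every codegree $n$ functor $G$. Taking $\pi_0$ gives the universal property in the homotopy category that is used in \cite{Hem}.

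\begin{lemma}\label{lem:universal}
A distributive lattice $P$ is $n$--determined for $\C$ if and only if $T_nF\to F$ is universal for every $F\colon P\to\C$.
\end{lemma}

\begin{proof}
If $P$ is $n$--determined, every codegree $n$ functor $G$ is a left Kan extension from $P_{\le n}$, where $\varepsilon_n$ is an equivalence. This gives universality. Conversely, if $F$ is codegree $n$, then its identity map is universal. So if $\varepsilon_n$ is universal too, it is an equivalence.
\end{proof}

\section{Critical elements in distributive lattices}

In this section, $P$ is a finitely decomposable distributive lattice, $n\ge1$ and $v\in P$. We put $Q=P_{\le n}\dn v$, and write $Q_{>w}$ for the poset \eqref{eq:interval}.

\subsection{Finite approximations}

\begin{definition}
A subposet $A\subseteq Q$ is \emph{$m$--final} if $w\dn A$ is $m$--connected for all $w\in Q$. It is \emph{final} if these posets are contractible, and \emph{$R$--final} if they are $R$--acyclic.
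\end{definition}

Thus, being final or $R$--final means being $m$--final for all $m$, in the homotopical or homological sense respectively.

\begin{lemma}\label{lem:enlarge}
Let $A\subseteq A'\subseteq Q$, where $A$ is $m$--final in either sense. For every up-set $U\subseteq Q$, the inclusion $A\cap U\subseteq A'\cap U$ is $(m+1)$--connected in that sense. In particular, $A'$ is $m$--final.
\end{lemma}

\begin{proof}
For $x\in U$ we have $x\dn(A\cap U)=x\dn A$, so Lemma~\ref{lem:fiber} applies. For the last claim, take $U=w\dn Q$.
\end{proof}

\begin{lemma}\label{lem:mfinal}
For every $m\ge-1$, there is a finite subposet of $Q$ that is $m$--final in the homotopical sense.
\end{lemma}

\begin{proof}
For each $x\le v$, choose a decomposition of $x$ as a finite join of join-irreducibles. Let $M(x)\subseteq Q\dn x$ be the finite set of joins of between $1$ and $n$ of these. As join-irreducibles are join-prime, every element of $Q\dn x$ lies below an element of $M(x)$. In particular, $M(v)$ is $(-1)$--final.

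Suppose that $A$ is finite and $m$--final, and put
\[
A'=A\cup\bigcup_{\emptyset\ne B\subseteq A}M\Big(\bigwedge B\Big).
\]
Let $w\in Q$ and $B=w\dn A$. Then $w\le\bigwedge B$, so $w\le u$ for some $u\in M(\bigwedge B)$. The element $u$ is a lower bound for $B$ in $w\dn A'$, so the inclusion $B\subseteq w\dn A'$ is nullhomotopic. By Lemma~\ref{lem:enlarge}, it is also $(m+1)$--connected, and thus surjective on homotopy groups in degrees $\le m+1$. Hence $w\dn A'$ is $(m+1)$--connected, and $A'$ is $(m+1)$--final.
\end{proof}

\subsection{The smallest final subposet}

The poset $Q$ need not satisfy any chain condition, so we cannot remove its noncritical elements one by one. We remove them from the finite approximations instead.

\begin{proposition}\label{prop:crit}
The set $\Crit_n(v)$ is the smallest final subposet of $Q$, and $\Crit_n(v;R)$ is the smallest $R$--final subposet.
\end{proposition}

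\begin{proof}
We prove both statements at once, reading connectivity in the appropriate sense. Let $W$ be the set in question. Thus $w\notin W$ if and only if $Q_{>w}$ is $m$--connected for all $m$.

Suppose that $A$ is $m$--final for all $m$, and let $w\in Q\setminus A$. Then $A\cap Q_{>w}=w\dn A$. By Lemma~\ref{lem:enlarge}, $Q_{>w}$ is $m$--connected for all $m$, so $w\notin W$. Hence $W\subseteq A$.

It remains to show that $W$ is $m$--final for each $m$. Take a finite $m$--final $A$, and suppose that $x\in A\setminus W$. Put $A^-=A\setminus\{x\}$. By Lemma~\ref{lem:enlarge}, the poset $x\dn A^-=A\cap Q_{>x}$ is $m$--connected. For $y\in A^-$, the poset $y\dn A^-$ has a least element. By Lemma~\ref{lem:fiber}, the inclusion $w\dn A^-\subseteq w\dn A$ is therefore $(m+1)$--connected for all $w\in Q$, and so $A^-$ is $m$--final. After finitely many such steps, we find that $A\cap W$ is $m$--final. By Lemma~\ref{lem:enlarge}, so is $W$.
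\end{proof}

In particular, $T_nF(v)\simeq\colim_{\Crit_n(v)}F$ for every functor $F$, by Lemma~\ref{lem:kan}.

\begin{corollary}\label{cor:hurewicz}
The set $\Crit_n(v)$ is finite if and only if $\Crit_n(v;\Z)$ is finite.
\end{corollary}

\begin{proof}
The first set contains the second. If the second is finite, let $A$ be its union with a finite subposet that is $1$--final in the homotopical sense. By Lemma~\ref{lem:enlarge}, every $w\dn A$ is simply connected and $\Z$--acyclic, hence contractible. Thus $A$ is final, and it contains $\Crit_n(v)$.
\end{proof}

\section{The codegree $n$ approximation on distributive lattices}

Throughout this section, $P$ is distributive and $n\ge1$.

\subsection{Sufficient conditions}

\begin{proposition}\label{prop:descent}
Suppose that $P$ is finitely decomposable. Let $v\in P$, and suppose that $Q=P_{\le n}\dn v$ has a finite subposet $A$ such that $w\dn A$ is $\C$--acyclic for all $w\in Q$. Then $T_nF(v)\to F(v)$ is an equivalence for every codegree $n$ functor $F\colon P\to\C$.
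\end{proposition}

\begin{proof}
The functors $F$ and $T_nF$ agree on $A$. By Lemma~\ref{lem:kan}, the first map in
\[
\colim_AF\longrightarrow T_nF(v)\longrightarrow F(v)
\]
is an equivalence. We show that the composite is one as well.

Let $L$ be the sublattice generated by $A$ and $v$. It is finite, because $P$ is distributive. The restriction $F|_L$ is codegree $n$, so it is a left Kan extension from $L_{\le n}$ by Lemma~\ref{lem:finite}. Here join-dimension is measured in $L$, so $L_{\le n}$ need not be contained in $Q$. By Lemma~\ref{lem:kan}, it suffices to find for each $w\in L_{\le n}$ some $w'\in Q$ with $w\dn A=w'\dn A$.

Let $p$ be join-irreducible in $L$. We claim that there is a join-irreducible $p'\le p$ of $P$ with $p'\dn L=p\dn L$. Write $p$ as a finite join of join-irreducibles of $P$. If $p$ is the least element of $L$, any one of these will do. Otherwise, let $z$ be the join of all $x\in L$ with $p\not\le x$. As $p$ is join-prime in $L$, we have $p\not\le z$. Hence one of the join-irreducibles in the decomposition, say $p'$, is not below $z$. If $x\in L$ and $p\not\le x$, then $x\le z$, and so $p'\not\le x$. This proves the claim.

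For $w=p_1\vee\dots\vee p_k$, with $1\le k\le n$ and the $p_i$ join-irreducible in $L$, we can now take $w'=p_1'\vee\dots\vee p_k'$.
\end{proof}

\subsection{Necessary conditions}

\begin{lemma}\label{lem:necessary}
If $\C$ has a noninitial object $X$ and $P$ is $n$--determined for $\C$, then $P$ is finitely decomposable.
\end{lemma}

\begin{proof}
Suppose that $\jdim(v)=\infty$. Let $I$ be the ideal, possibly empty, generated by the join-irreducibles below $v$. Then $v\notin I$. By the prime filter theorem, there is a filter $U$ that contains $v$, is disjoint from $I$, and contains $x$ or $y$ whenever it contains $x\vee y$.

Let $F$ be $X$ on $U$ and initial elsewhere. In a bicartesian square, $U$ contains no vertex, or every vertex, or exactly the two ends of an edge into the top vertex. In each case the image of the square is a pushout. So $F$ is codegree $1$, and hence codegree $n$. But $P_{\le n}\dn v\subseteq I$, so $T_nF(v)$ is initial, whereas $F(v)=X$.
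\end{proof}

\begin{proposition}\label{prop:counter}
Suppose that $P$ is finitely decomposable and that $\Crit_n(v;R)$ is infinite. Then there is a codegree $n$ functor $F\colon P\to\Ch_R$ with $T_nF(v)\simeq0$ and $F(v)\not\simeq0$.
\end{proposition}

\begin{proof}
Let $A$ be a finite subset of $Q=P_{\le n}\dn v$. By Proposition~\ref{prop:crit}, there is a $w\in Q$ such that $w\dn A$ is not $R$--acyclic. Put $G=w_!R$ and
\[
F_A=\cofib\big(\Lan_{A\subseteq P}(G|_A)\to G\big).
\]
This functor is codegree $n$ by Lemma~\ref{lem:prime}, and it vanishes on $A$. Its value at $v$ is the cofiber of the augmentation $C_*(w\dn A;R)\to R$, which is not acyclic. After shifting $F_A$, we may assume that $H_0F_A(v)\ne0$.

Now form the reduced product
\[
F=\colim_{A_0}\ \prod_{A\supseteq A_0}F_A,
\]
where $A_0$ and $A$ range over the finite subsets of $Q$, and the transition maps are projections. Since $\Ch_R$ is stable, $F$ is codegree $n$. If $u\in Q$, the product vanishes at $u$ as soon as $u\in A_0$. Thus $F$ vanishes on $Q$, and $T_nF(v)\simeq0$.

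Homology commutes with products and filtered colimits, so
\[
H_0F(v)=\colim_{A_0}\prod_{A\supseteq A_0}H_0F_A(v).
\]
A family of classes that are all nonzero remains nonzero under every projection. Hence $H_0F(v)\ne0$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We begin with the statement about $\Ch_R$. The conditions are sufficient by Propositions~\ref{prop:crit} and~\ref{prop:descent}, applied with $A=\Crit_n(v;R)$. They are necessary by Lemma~\ref{lem:necessary} and Proposition~\ref{prop:counter}.

Taking $R=\Z$ and using Corollary~\ref{cor:hurewicz}, we get (ii)$\Rightarrow$(iii). Propositions~\ref{prop:crit} and~\ref{prop:descent}, with $A=\Crit_n(v)$, give (iii)$\Rightarrow$(i). The implication (i)$\Rightarrow$(ii) is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Necessity is Lemma~\ref{lem:necessary}. For sufficiency, call $Z\in\C$ \emph{$m$--truncated} if $\Map(X,Z)$ is an $m$--type for all $X$. In each of the listed targets, a map is an equivalence as soon as it induces an equivalence on $\Map(-,Z)$ for all $m\geq0$ and all $m$--truncated $Z$. For ordinary categories this is the Yoneda lemma, and for spaces and connective complexes it follows by taking Postnikov truncations.

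Fix such a $Z$, and let $\C'$ be the opposite of the $\infty$--category of $m$--types. The functor $h=\Map(-,Z)\colon\C\to\C'$ preserves colimits. Hence, if $F$ is codegree $n$, then so is $hF$, and $hT_nF\simeq T_n(hF)$. In $\C'$ we have $K\otimes X=\Map(K,X)$, so every $m$--connected space is $\C'$--acyclic. By Lemma~\ref{lem:mfinal} and Proposition~\ref{prop:descent}, $h(\varepsilon_n)$ is an equivalence at every $v$.
\end{proof}

\begin{remark}
Shifting, Theorem~\ref{thmB} applies to all functors to $\Ch_R$ whose homology vanishes below a fixed degree. The case $n=0$ is elementary. A codegree $0$ functor inverts every morphism, so for a target with a noninitial object, $P$ is $0$--determined exactly when it has a least element.
\end{remark}

\section{Examples}

\subsection{Monomial ideals}

\begin{proposition}\label{prop:meet}
Let $P$ be a finitely decomposable distributive lattice in which meets of two join-irreducibles are join-irreducible. Then $P$ is $n$--determined for every target and all $n\ge1$.
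\end{proposition}

\begin{proof}
Write $v=p_1\vee\dots\vee p_r$ with the $p_i$ join-irreducible. Let $Z$ be the set of meets of nonempty subfamilies of the $p_i$, and let $A$ be the set of joins of between $1$ and $n$ elements of $Z$. Then $A$ is a finite subset of $P_{\le n}\dn v$. For each join-irreducible $j\le v$, the poset $j\dn Z$ has a least element $\bar j$. If $w=j_1\vee\dots\vee j_k\le v$ with $k\le n$ and the $j_i$ join-irreducible, then $\bar j_1\vee\dots\vee\bar j_k$ is the least element of $w\dn A$, since each $j_i$ is join-prime. So Proposition~\ref{prop:descent} applies.
\end{proof}

\begin{example}
The proposition applies to the monomial ideals of $\Fb[x,y]$, ordered by inclusion, where the join-irreducibles are the principal ones. This is not a join-factorization lattice. Along the chain
\[
(1)\supset(x,y)\supset(xy)\supset(x^2y,xy^2)\supset(x^2y^2)\supset\cdots,
\]
the join-dimension alternates between $1$ and $2$. A map preserving order and join-dimension therefore sends it to an infinite strictly descending chain. The proposition also applies to the lattice of finitely generated up-sets of $\R^d$.
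\end{example}

\subsection{Ordinal sums}\label{sec:stacks}

For a finite poset $K$ and $n\geq 1$, let $E_n(K)$ be the poset of nonempty down-sets of $K$ with at most $n$ maximal elements. In particular, $E_1(K)\cong K$.

Let $I$ be a total order in which every element has an immediate predecessor, and let $(K_i)_{i\in I}$ be nonempty finite posets. Order $\coprod_iK_i$ by placing all of $K_i$ below all of $K_{i'}$ when $i<i'$. Let $P(K_\bullet)$ be the set of finitely generated down-sets of this poset, including $\emptyset$.

A nonempty member of $P(K_\bullet)$ is a pair $(i,x)$, where $x$ is a nonempty down-set of $K_i$ and all lower levels are included. The intersection of $(i,x)$ and $(i,x')$ is $(i,x\cap x')$, unless $x\cap x'=\emptyset$, in which case it is $(i^-,K_{i^-})$ for the predecessor $i^-$ of $i$. Hence $P(K_\bullet)$ is closed under unions and intersections. It is a finitely decomposable distributive lattice, whose join-irreducibles are $\emptyset$ and the principal down-sets. The poset $P(K_\bullet)_{\le n}$ is the ordinal sum of the $E_n(K_i)$, with $\emptyset$ added at the bottom.

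\begin{lemma}\label{lem:stack}
Let $n\ge1$, and let $\Fb$ be a field.
\begin{enumerate}
\item If every $E_n(K_i)$ is contractible, then $P(K_\bullet)$ is $n$--determined for every target. If every $E_n(K_i)$ is $\Fb$--acyclic, then it is $n$--determined for $\Ch_\Fb$.
\item Suppose that the same poset $K$ occurs at some index $i$ and at all iterated predecessors of $i$. If $E_n(K)$ is not $\Fb$--acyclic, then $P(K_\bullet)$ is not $n$--determined for $\Ch_\Fb$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Theorem~\ref{thmA} and the fact that the nerve of an ordinal sum of two posets is the join of their nerves.

(i) Let $v=(i,x)$. If $w$ lies below level $i^-$, then the interval \eqref{eq:interval} has $E_n(K_{i^-})$ as a join factor, so it is contractible, respectively $\Fb$--acyclic. The levels $i$ and $i^-$ contain only finitely many elements.

(ii) Let $v=(i,K)$. For $r\ge1$, let $w_r$ be a maximal element of the copy of $E_n(K)$ at the $r$th predecessor of $i$. Its interval is the join of $r$ copies of $E_n(K)$, which is not $\Fb$--acyclic by the K\"unneth formula. So $\Crit_n(v;\Fb)$ is infinite.
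\end{proof}

\begin{example}
Let $I$ be the negative integers. If each $K_i$ is a two-element antichain, we obtain essentially the example of \cite{DHI,Aoki}. If each $K_i$ is the face poset of a triangulated real projective plane, then $P(K_\bullet)$ is $1$--determined for $\Ch_\Fb$ if and only if $\operatorname{char}\Fb\ne2$. The dependence on $R$ in Theorem~\ref{thmA} is thus unavoidable.
\end{example}

\subsection{Prescribing the degrees}

\begin{proposition}\label{prop:flower}
For each $m\ge1$, there is a finite poset $K^m$ such that $E_n(K^m)$ is contractible for all positive $n\ne m$, while $E_m(K^m)$ has Euler characteristic $2$.
\end{proposition}

\begin{proof}
For $m=1$, take a two-element antichain. For $m\ge2$, start with the face poset of a $2m$--gon. It has vertices $z_t$ and edges $e_t>z_t,z_{t+1}$ for $t\in\Z/2m$, and a greatest element $\beta$. For each $i\in\Z/m$, adjoin a new maximal element $a_i$, called a \emph{petal}, lying above $e_{2i}$, $e_{2i+1}$ and their three vertices. Let $K=K^m$ be the result.

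\smallskip\noindent\emph{Case $n>m$.} The poset $K$ has $m+1$ maximal elements, so $E_n(K)$ has a greatest element.

\smallskip\noindent\emph{Case $n<m$.} An element $p$ of a finite poset $Y$ is a \emph{beat point} if there is a least element strictly above it or a greatest element strictly below it \cite{Sto}. Sending $p$ to that element defines a retraction $Y\to Y\setminus\{p\}$ that is comparable to the identity. An order-preserving map $f$ acts on $E_n$ by sending $x$ to the down-set generated by $f(x)$. This action respects composition and the pointwise order on maps. Hence removing a beat point from $Y$ does not change the homotopy type of $E_n(Y)$.

For $\emptyset\ne S\subseteq\Z/m$, let $K_S=K\setminus\{a_i:i\in S\}$. We show that $K_S$ reduces to a point by removing beat points. By symmetry, we may assume that $0\in S$. First remove $e_0$, $e_1$ and $z_1$, each of which, at its turn, lies only below $\beta$. Then, for $i=1,\dots,m-1$ in order, remove
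\[
z_{2i},\quad e_{2i},\quad z_{2i+1},\quad e_{2i+1},\quad a_i\ \text{(if present)}.
\]
At its turn, a vertex $z_t$ has $e_t$ as the least element above it, and an edge $e_t$ has only $z_{t+1}$ below it. The petal $a_i$ has only $z_{2i+2}$ below it. We are left with $z_0<\beta$, which reduces to a point. So $E_n(K_S)$ is contractible.

As $n<m$, each member of $E_n(K)$ omits a petal. Thus the down-closed subposets $E_n(K_{\{i\}})$ cover $E_n(K)$. Their intersections are the $E_n(K_S)$, so $E_n(K)$ is contractible by the nerve theorem.

\smallskip\noindent\emph{Case $n=m$.} Put $E=E_m(K)\cup\{\emptyset\}$. Consider rational-valued functions of a down-set $x\subseteq K$, and let $V$ be the span of the indicator functions $[w\subseteq x]$ with $w\in E$. By triangularity, a member of $V$ is determined by its values on $E$. Moreover, $V$ contains every polynomial of degree at most $m$ in the functions $[p\in x]$, $p\in K$.

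Grouping chains by their largest element shows that $\varphi(x)=1-\chi(E_m(x))$ lies in $V$. We have $\varphi(\emptyset)=1$. For $x\in E_m(K)$, the poset $E_m(x)$ has a greatest element, so $\varphi(x)=0$.

Let $c(x)$ be the number of vertices in $x$, minus the number of edges in $x$, plus $[\beta\in x]$. Then
\[
\psi(x)=\prod_{k=1}^m\Big(1-\frac{c(x)}k\Big)-\prod_{i\in\Z/m}[a_i\in x]
\]
lies in $V$, and $\psi(\emptyset)=1$. We check that $\psi(x)=0$ for $x\in E_m(K)$.
\begin{itemize}
\item If $\beta\in x$, then $c(x)=1$ and $x$ omits a petal, so both products vanish.
\item If $x$ contains all petals, then $x=K\setminus\{\beta\}$ and $c(x)=0$, so both products equal $1$.
\item Otherwise, $x$ has fewer than $2m$ edges. Its vertices and edges then form $c(x)$ disjoint paths, where $1\le c(x)\le m$. Again both products vanish.
\end{itemize}
Hence $\varphi=\psi$. Since $c(K)=1$, we get $\varphi(K)=-1$, that is, $\chi(E_m(K))=2$.
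\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
If $S$ contains all positive integers, take a one-element lattice. Otherwise, let $I$ be the set of pairs $(m,t)$, where $m\notin S$ is a positive integer and $t$ is a negative integer, ordered lexicographically. Put $K_{(m,t)}=K^m$ and $P=P(K_\bullet)$. If $n\in S$, then all $E_n(K_{(m,t)})$ are contractible, and Lemma~\ref{lem:stack}(i) applies. If $n\notin S$, then $E_n(K^n)$ is not acyclic over any field, and Lemma~\ref{lem:stack}(ii) applies at the index $(n,-1)$.
\end{proof}

\section{The Taylor telescope for functors on arbitrary lattices}

\subsection{Universal approximations}

Let $\Fun_n(P,\C)\subseteq\Fun(P,\C)$ be the full subcategory of codegree $n$ functors.

\begin{proof}[Proof of Theorem~\ref{thmD}]
(i) Send $F$ to the family of maps $\colim_{S\subsetneq[n]}F\X(S)\to F\X([n])$, indexed by the strongly bicartesian $(n+1)$--cubes $\X$. This defines a colimit-preserving functor $\Fun(P,\C)\to\prod_\X\Fun(\Delta^1,\C)$, and $\Fun_n(P,\C)$ is the preimage of the families of equivalences. It is thus a pullback of presentable $\infty$--categories along colimit-preserving functors, and so is presentable \cite[Proposition 5.5.3.13]{HTT}. Its inclusion preserves colimits, and therefore has a right adjoint $U_n$ \cite[Corollary 5.5.2.9]{HTT}. The inclusions $\Fun_n\subseteq\Fun_{n+1}$ give the telescope $U_0F\to U_1F\to\cdots$ over $F$.

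\smallskip
(ii) Suppose that $v$ is $n$--prime and $m\ge n$. By Lemma~\ref{lem:prime}, each $v_!X$ is codegree $m$, so
\[
\Map(X,U_mF(v))\simeq\Map(v_!X,U_mF)\simeq\Map(v_!X,F)\simeq\Map(X,F(v)).
\]
This proves the first claim. For the second, let $F=v_!\Z$, and suppose that its telescope converges at $v$. Then the class $1\in H_0F(v)$ lifts to $H_0U_mF(v)$ for some $m$. The lift defines a section of $U_mF\to F$. So $F$ is a retract of a codegree $m$ functor, and $v$ is $m$--prime by Lemma~\ref{lem:prime}.

\smallskip
(iii) Let $\Lambda$ be the poset of finite sublattices of $P$. It is directed, and every finite subset of $P$ lies in one of its members. For $L\in\Lambda$, let $\mathscr D_L\subseteq\Fun(P,\C)$ consist of the functors whose restriction to $L$ is codegree $n$. Then $\mathscr D_{L'}\subseteq\mathscr D_L$ when $L\subseteq L'$, and $\bigcap_L\mathscr D_L=\Fun_n(P,\C)$.

Using right Kan extension along $L\subseteq P$, define
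\[
F_L=F\times_{\Ran(F|_L)}\Ran\big(T_n(F|_L)\big).
\]
Then $F_L|_L\simeq T_n(F|_L)$, so $F_L\in\mathscr D_L$. For $G\in\mathscr D_L$, Lemmas~\ref{lem:finite} and~\ref{lem:universal} give
\begin{equation}\label{eq:FL}
\begin{aligned}
\Map(G,F_L)&\simeq\Map(G,F)\times_{\Map(G|_L,F|_L)}\Map(G|_L,T_n(F|_L))\\
&\simeq\Map(G,F).
\end{aligned}
\end{equation}
In particular, when $L\subseteq L'$, the space of maps $F_{L'}\to F_L$ over $F$ is contractible. The full subcategory of $\Lambda^{\op}\times\Fun(P,\C)_{/F}$ on the pairs $(L,F_L)$ therefore projects to $\Lambda^{\op}$ by an equivalence. This makes $L\mapsto F_L$ into a diagram over $F$. Let $H$ be its limit.

For a fixed $L$, we may compute $H$ using only the sublattices $L'\supseteq L$. Since $\C$ is stable, $\mathscr D_L$ is closed under limits, so $H\in\mathscr D_L$. Thus $H$ is codegree $n$. If $G$ is codegree $n$, then \eqref{eq:FL} holds for all $L$. As $\Lambda$ is contractible, it follows that $\Map(G,H)\simeq\Map(G,F)$. Hence $H\simeq U_nF$. Evaluating at $v$, and restricting to the sublattices that contain $v$, gives the formula.
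\end{proof}

\begin{remark}
Stability was only used to exchange an inverse limit with finite colimits. Inverse limits are exact on directed systems of finite-dimensional vector spaces. So the formula in (iii) also holds, with ordinary limits and colimits, for pointwise finite-dimensional persistence modules.
\end{remark}

\begin{example}
If $P$ is a finite lattice and $n\geq|P|$, then two of the elements $x^0,\dots,x^n$ of a strongly bicartesian cube coincide, and so are equal to its top. Hence every element is $n$--prime, and $U_nF\simeq F$. The telescope thus converges on every finite lattice, distributive or not.
\end{example}

\begin{example}
The lattice $\R^2$ has no join-irreducibles, so $T_nF=0$ for all $n$ and all $F\colon\R^2\to\Ch_R$. On the other hand, the finite grids are cofinal among its finite sublattices. So $U_1F(v)$ is a homotopy limit, over the grids containing $v$, of the homotopy pushouts of
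\[
F(v_1,b_2)\longleftarrow F(b_1,b_2)\longrightarrow F(b_1,v_2),
\]
where $b$ is the least element of the grid. Every element has join-dimension at most $2$ in a grid, so $U_2F\simeq F$.
\end{example}

\subsection{Nonexamples}

A functor from a lattice to a complete lattice is codegree $1$ exactly when it preserves binary joins. We use this twice. First, we show that no other choice of $P_{\le1}$ would extend Hem's two theorems beyond the lattices of Theorem~\ref{thmB}.

\begin{proposition}
Let $P$ be a lattice with a subposet $B$ such that the codegree $1$ functors $P\to\{0<1\}$ are exactly the left Kan extensions from $B$. Then $P$ is distributive and finitely decomposable.
\end{proposition}

\begin{proof}
For $b\in B$, the indicator function of $b\dn P$ is a Kan extension from $B$, so $b$ is join-prime. For $v\in P$, let $I$ be the ideal generated by $B\dn v$. The indicator function of $P\setminus I$ preserves binary joins and vanishes on $B\dn v$, so it vanishes at $v$. Thus every element is a finite join of join-primes. A join-prime below $x\wedge(y\vee z)$ lies below $x\wedge y$ or $x\wedge z$, which gives distributivity.
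\end{proof}

Second, we show that the hypothesis on $\C$ in Theorem~\ref{thmD}(i) cannot be weakened to being a good model category.

\begin{example}\label{ex:large}
Let $\Gamma$ be the totally ordered class consisting of the ordinals, followed by symbols $\gamma^*$, one for each ordinal $\gamma$, in reverse order:
\[
0<1<\dots<\alpha<\dots<\gamma^*<\dots<1^*<0^*.
\]
Every set of elements of $\Gamma$ has a supremum and an infimum. The \emph{finite part} of an ordinal $\lambda+k$, where $\lambda$ is zero or a limit and $k\in\Nn$, is $k$. Let $\C$ consist of a least element $\bot$ and of the pairs $(i,t)\in\Nn^{\op}\times\Gamma$ such that, if $t=\gamma^*$, then the finite part of $\gamma$ is at least $i$. The pairs carry the product order.

The join of a nonempty set of pairs is computed coordinatewise. Its meet is $\bot$ if the first coordinates are unbounded. Otherwise, take the coordinatewise meet $(i,t)$, and if $t=\gamma^*$, increase $\gamma$ to the first ordinal $\ge\gamma$ with finite part at least $i$. There is also a greatest element $(0,0^*)$. So $\C$ has all small limits and colimits, and with the trivial model structure it is a good model category.

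Let $P=\Nn^{\op}\times\{0<1\}$, and define $F\colon P\to\C$ by $F(i,0)=(i,0)$ and $F(i,1)=(i,i^*)$. For every ordinal $\alpha$, the formulas $G_\alpha(i,0)=(i,0)$ and $G_\alpha(i,1)=(i,\alpha)$ define a codegree $1$ functor $G_\alpha\le F$. A universal codegree $1$ approximation $G$ would satisfy $G_\alpha\le G\le F$ for all $\alpha$. Hence $G(i,0)=(i,0)$ and $G(i,1)=(i,\gamma_i^*)$ for some ordinals $\gamma_i$. Since $(i,1)=(i,0)\vee(i+1,1)$ in $P$, we get $\gamma_i=\gamma_{i+1}$ for all $i$. The finite part of $\gamma_0$ is then at least $i$ for every $i$, which is impossible. So $F$ has no universal codegree $1$ approximation.
\end{example}

\section{Dual calculus}

A functor $F\colon P^{\op}\to\Spaces$ is \emph{degree $n$} if its opposite is codegree $n$, and its degree $n$ approximation is $T^nF(v)=\holim_{w\in P_{\le n}\dn v}F(w)$ \cite[Section 8]{Hem}. In contrast to Theorem~\ref{thmB}, space-valued functors now require the full condition of Theorem~\ref{thmA}.

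\begin{corollary}
Let $P$ be a distributive lattice and $n\ge1$. The map $F\to T^nF$ is an equivalence for every degree $n$ functor $F\colon P^{\op}\to\Spaces$ if and only if $P$ is finitely decomposable and every $\Crit_n(v)$ is finite.
\end{corollary}

\begin{proof}
The first condition says that $P$ is $n$--determined for $\Spaces^{\op}$. For any cocomplete $\C$, the functors $\Map(-,Z)\colon\C\to\Spaces^{\op}$ preserve colimits and jointly detect equivalences. So this condition is equivalent to Theorem~\ref{thmA}(i).
\end{proof}

\end{document}
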